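\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Arc-disjoint out- and in-branchings in semicomplete compositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\bf good $(u,v)$-pair} in a digraph consists of an out-branching rooted at $u$ and an in-branching rooted at $v$ which are arc-disjoint. Bang-Jensen and Wang classified the compositions of strong semicomplete digraphs that have such a pair. Their proof builds on the corresponding classification for semicomplete digraphs and on a theorem about strong arc decompositions. We give a short direct proof which uses only Menger's theorem. It finds the $(u,v)$-paths of the two branchings first and then completes them by a matching argument. The proof also shows that the classification, as stated in the arXiv version of their paper, needs two small corrections. We prove the corrected statement and give an example for each correction.
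\end{abstract}

\noindent{\bf Keywords:} \texttt{arc-disjoint subdigraphs; in-branchings; out-branchings; semicomplete digraph; semicomplete composition; Menger's theorem}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs; for standard terms see \cite{book}. An {\bf out-branching} rooted at $u$ is a spanning oriented tree in which $u$ reaches every vertex. An {\bf in-branching} rooted at $v$ is one in which every vertex reaches $v$. Two such branchings without a common arc form a {\bf good $(u,v)$-pair}.

Deciding whether a good $(u,v)$-pair exists is NP-complete, by a result of Thomassen (see \cite{BJ91}). The problem has been solved for tournaments \cite{BJ91} and for acyclic digraphs \cite{BTY,BFK}. For {\bf semicomplete} digraphs, in which any two vertices are adjacent, Bang-Jensen and Wang proved the following.

\begin{thm}[\cite{BWsemi}]\label{thm:semi}
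A semicomplete digraph on at least five vertices has a good $(u,v)$-pair if and only if, for all vertices $z$ and $w$, it has a $(u,z)$-path and a $(w,v)$-path which are arc-disjoint.
\end{thm}

Let $S$ be a digraph on the vertices $1,\dots,s$. The {\bf composition} $S[H_1,\dots,H_s]$ arises from the disjoint union of non-empty digraphs $H_1,\dots,H_s$ by adding all arcs from $H_i$ to $H_j$ whenever $ij$ is an arc of $S$. Compositions of strong semicomplete digraphs include all strong quasi-transitive digraphs \cite{BH}. Good $(u,u)$-pairs were treated by Bang-Jensen and Huang \cite{BH} for quasi-transitive digraphs and by Gutin and Sun \cite{GS} for semicomplete compositions. Bang-Jensen, Gutin and Yeo settled a stronger property.

\begin{thm}[\cite{BGY}]\label{thm:sad}
With four exceptions, every 2-arc-strong composition of a strong semicomplete digraph on at least two vertices has two arc-disjoint strong spanning subdigraphs.
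\end{thm}

The main theorem of Bang-Jensen and Wang \cite[Theorem 3.2]{BW} classifies the compositions of strong semicomplete digraphs with a good $(u,v)$-pair, for arbitrary $u$ and $v$. Its proof starts from Theorem \ref{thm:sad} and a structural form of Theorem \ref{thm:semi}. It constructs branchings of $S$ with few common arcs and then lifts them to the composition, in several ways that depend on the common arcs and on the position of the roots.

The proof given here uses neither theorem and never constructs branchings of $S$. Certain arcs lie in every in-branching rooted at $v$, and others lie in every out-branching rooted at $u$. We first look for two arc-disjoint $(u,v)$-paths that respect these forced arcs. If there are none, repeated use of Menger's theorem produces an obstruction. Otherwise we take a shortest such pair. Completing it to a good pair is a problem of distinct representatives, which can fail only on a tree, and one exchange of arcs reduces this tree to a single edge.

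The statement in \cite{BW} overlooks some digraphs without a good pair, so we prove it with two corrections. They are described in Section \ref{sec:main} and shown to be necessary in Section \ref{sec:remarks}. All references to \cite{BW} are to the arXiv version; we have not compared the journal version.

Several ingredients come from earlier work. Apart from the corrections, the list of obstructions is that of \cite{BW}. The layered obstruction goes back to the study of arc-disjoint paths in \cite{BJ91}, and Lemma \ref{lem:layers} is a variant of a result from that paper, with its own proof. Looking for arcs that leave terminal components and enter initial components is the method of \cite{BH} for $u=v$. Matching arguments solve the acyclic case \cite{BTY,BFK}, and setting aside the non-neighbours of the root follows \cite{GS}.

{\bf The paper is arranged as follows.} Section \ref{sec:term} fixes notation and proves three short lemmas. Section \ref{sec:main} states the theorem and verifies the obstructions. Section \ref{sec:paths} finds the two paths, and Section \ref{sec:complete} completes them. Section \ref{sec:remarks} contains the two examples.

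\section{Terminology and preliminary results}\label{sec:term}

We write $x\to y$ if $xy$ is an arc, and say that $x$ {\bf dominates} $y$. For sets, $X\to Y$ means that all arcs from $X$ to $Y$ are present. An {\bf exit} of a vertex set is an arc leaving it, and an {\bf entry} is an arc entering it. The subpath of a path $P$ from $x$ to $y$ is $P[x,y]$. We use Menger's theorem in this form: if $p\ne q$ and there are no two arc-disjoint $(p,q)$-paths, then some set containing $p$ but not $q$ has at most one exit.

Throughout, $S$ is a strong semicomplete digraph on $s\ge2$ vertices, $Q=S[H_1,\dots,H_s]$, and $u,v\in V=V(Q)$. Thus $Q$ is strong, and degrees refer to $Q$. The $H_i$ are the {\bf parts}. The part containing $w$ is $H(w)$, and $w_S$ is the corresponding vertex of $S$. Distinct vertices of one part are {\bf twins}. Two facts will be used constantly: non-adjacent vertices are twins, and twins have the same in-neighbours and out-neighbours outside their part. ``By symmetry'' usually refers to $\overleftarrow Q$, which is obtained by reversing all arcs and exchanging $u$ and $v$.

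To exhibit a good pair it suffices to colour some arcs red and others blue, so that $u$ reaches every vertex along red arcs and every vertex reaches $v$ along blue arcs. A good pair of a subdigraph clearly {\bf extends} to any further vertex that has an in-neighbour and an out-neighbour in that subdigraph.

An arc is {\bf in-forced} if it is the only exit of a set avoiding $v$, and {\bf out-forced} if it is the only entry of a set avoiding $u$. In a good pair, the in-forced arcs belong to the in-branching and the out-forced arcs to the out-branching. Put
\[
M=\bigcup\{T\subseteq V-v: T\text{ has exactly one exit}\},\qquad
N=\bigcup\{T\subseteq V-u: T\text{ has exactly one entry}\}.
\]
A pair $(P_1,P_2)$ of arc-disjoint $(u,v)$-paths is {\bf admissible} if $P_1$ avoids $M$ and $P_2$ avoids $N$. The $(u,v)$-paths in the out-branching and the in-branching of a good pair form an admissible pair. Since walks contain paths, two walks with these properties also yield one.

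\begin{lem}\label{lem:forced}
If $xy$ is in-forced or out-forced, then $H(x)\neq H(y)$. Moreover, $d^+(x)=1$ if $x$ has a twin, and $d^-(y)=1$ if $y$ has a twin.
\end{lem}

\begin{proof}
Every $(x,y)$-walk uses $xy$. Suppose that $x$ has a twin $x'$ and an out-neighbour $w\neq y$. If $y\in H(x)$, we can and do take $x'=y$ and $w\notin H(x)$. If $w\in H(x)$, then $xwy$ avoids $xy$. Otherwise a shortest path from $w$ to $H(x)$ can be made to end in $x'$. Together with $xw$, and with $x'y$ if $x'\ne y$, it gives an $(x,y)$-walk avoiding $xy$. This proves the first two assertions, and the third follows by symmetry.
\end{proof}

\begin{lem}\label{lem:M}
The exits of $M$ are in-forced, they have a common head, and their tails lie in one part. The symmetric statement holds for the entries of $N$.
\end{lem}

\begin{proof}
An exit $xy$ of $M$ is the only exit of some $T\subseteq M$, so it is in-forced. If $x'y'$ is another exit of $M$, then $x'\notin T$, and hence $x\ne x'$ and $x\not\to x'$. Likewise $x'\not\to x$, so $x$ and $x'$ are twins. By Lemma \ref{lem:forced}, $x'\to y$ and $d^+(x')=1$. Thus $y'=y$.
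\end{proof}

Let $V_1,\dots,V_k$ partition the vertices of a digraph into non-empty sets. An arc from $V_j$ to $V_i$ with $j>i$ is {\bf backward}. The partition is a {\bf layering} if there is exactly one arc from $V_{i+2}$ to $V_i$ for each $i\le k-2$, and there are no other backward arcs.

\begin{lem}\label{lem:layers}
Let $P$ be a $(p,p')$-path and $R$ an $(r,r')$-path in a digraph $D$. Assume that they are vertex-disjoint and that every vertex of $P$ is adjacent to every vertex of $R$. If $D$ has no arc-disjoint $(p,r')$- and $(r,p')$-paths, then $D$ has a layering $V_1,\dots,V_k$ such that
\begin{itemize}
\item one of $P,R$ lies in the odd layers and the other in the even layers;
\item all backward arcs lie on $P$ or $R$;
\item $p,r\in V_{k-1}\cup V_k$ and $p',r'\in V_1\cup V_2$.
\end{itemize}
In particular, every layer meets $P$ or $R$.
\end{lem}

\begin{proof}
We use induction on $|V(D)|$, and may assume that $r\to p$. Add a vertex $\omega$ and the arcs $p'\omega$ and $r'\omega$. Two arc-disjoint $(p,\omega)$-paths would give arc-disjoint $(p,p')$- and $(p,r')$-paths in $D$. Neither uses $rp$, so putting $rp$ in front of the first would contradict the hypothesis. Hence some set $L$ with $p\in L$ and $\omega\notin L$ has just one exit, and this exit lies on the path $P\omega$. Therefore $L$ meets $P$ in an initial segment and avoids $R$.

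If the exit is $p'\omega$, take $V_2=L$ and $V_1=V(D)-L$. Otherwise it is an arc of $P$, with head $q$ say. There are no arc-disjoint $(q,r')$- and $(r,p')$-paths in $D-L$, because $P[p,q]$ would extend the first. By induction $D-L$ has a layering $V_1,\dots,V_k$ for $P[q,p']$ and $R$. If $q\in V_k$, add $L$ to $V_k$. If $q\in V_{k-1}$, put $V_{k+1}=L$.
\end{proof}

\section{Formulating the main theorem}\label{sec:main}

\begin{definition}\label{def:types}
The triple $(S,u_S,v_S)$ is of {\bf type A} if $S$ has a layering $V_1,\dots,V_k$ with $k\geq3$ odd, $u_S\in V_{k-1}$ and $v_S\in V_2$. It is of {\bf type B} if $V(S)$ has a partition $V_1,V_2$ with $u_S\in V_2$, $v_S\in V_1$ and exactly one backward arc.

An arc $ij$ of $S$ is {\bf thin} if two conditions hold: when $|H_i|\ge2$, all vertices of $H_i$ have out-degree one; and when $|H_j|\ge2$, all vertices of $H_j$ have in-degree one.
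\end{definition}

As usual, $C_3$ is the directed triangle, $TT_3$ is the transitive triangle, and $\overline K_t$ has $t\ge1$ vertices and no arcs. The tournament $RT_n$ on $1,\dots,n$ has the arcs $i(i+1)$ and all arcs $ji$ with $j\ge i+2$.

\begin{table}[ht]
\centering
\begin{tabular}{lp{0.85\linewidth}}\hline
(a) & $C_3[\overline K_2,\overline K_2,H]$, where $V(H)=\{u,v\}$ and $A(H)\subseteq\{vu\}$;\\
(b) & $TT_3[u,\overline K_t,v]$ together with the arc $vu$;\\
(c) & $C_3[u,H,v]$, where $H$ has at most one arc;\\
(d) & $C_3[H_u,H_v,z]$;\\
(e) & $RT_4[\overline K_t,z,H_u,v]$ or $RT_5[H,\overline K_t,z,H_u,v]$, where $H$ is arbitrary;\\
(f) & $RT_5[H,\overline K_1,z,H_u,v]$ with some arcs from $H$ to $\overline K_1$ reversed or made into 2-cycles;\\
(g) & $C_3[u,H,v]$ together with the arc $va$, where $H$ is the path $ab$.\\\hline
\end{tabular}
\caption{The exceptional digraphs. Here $u\in H_u$ and $v\in H_v$. All vertices of $H_u-u$ have in-degree one, and all vertices of $H_v-v$ have out-degree one. In (e) and (f), the set of all arcs from $z$ to $\overline K_t$ (or $\overline K_1$) may be added.}\label{tab}
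\end{table}

\begin{thm}\label{thm:main}
Let $Q=S[H_1,\dots,H_s]$, where $S$ is strong and semicomplete and $s\geq2$. Let $u,v\in V(Q)$, with $d^+(u)\ge2$ and $d^-(v)\ge2$ if $u\ne v$. Then $Q$ has a good $(u,v)$-pair if and only if none of the following holds.
\begin{itemize}
\item[(i)] $Q$ or $\overleftarrow Q$ is isomorphic to a digraph in Table \ref{tab}.
\item[(ii)] $(S,u_S,v_S)$ is of type A, with all backward arcs thin.
\item[(iii)] $(S,u_S,v_S)$ is of type B, with a thin backward arc.
\end{itemize}
\end{thm}

This is \cite[Theorem 3.2]{BW} with two corrections. First, the optional arcs from $z$ in (e) and (f) are missing there. Second, type A in \cite{BW} also requires each backward arc to go from the terminal strong component of one layer to the initial strong component of another; this requirement has to be dropped.

Type B in \cite{BW} allows a chain of cuts with one backward arc each, but this gives the same condition (iii). Indeed, one may merge the sets on either side of the thin arc, and for two sets the further requirements in \cite{BW} follow from the strong connectivity of $S$.

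\begin{lem}\label{lem:nec}
If (i), (ii) or (iii) holds, then $Q$ has no good $(u,v)$-pair.
\end{lem}

\begin{proof}
Suppose that $(B^+,B^-)$ is a good pair. Let $ij$ be a thin backward arc in (ii) or (iii). Then $v\notin H_i$ and $u\notin H_j$. So either there is just one arc from $H_i$ to $H_j$, or all such arcs are in-forced, or all are out-forced. In each case at most one branching uses arcs from $H_i$ to $H_j$. This rules out (iii).

In (ii), let $E_i$ be the set of arcs of $Q$ corresponding to the backward arc from $V_{i+2}$ to $V_i$. To enter $V_1$, the branching $B^+$ uses $E_1$. For $i\le k-3$, every $(u,v)$-path uses $E_i$ or $E_{i+1}$ to leave $V_{i+2}\cup\dots\cup V_k$. Thus $B^+$ and $B^-$ use the sets $E_i$ alternately, and $B^+$ uses $E_{k-2}$ because $k$ is odd. But $B^-$ needs $E_{k-2}$ to leave $V_k$.

In (a), the $(u,v)$-paths of $B^+$ and $B^-$ have the form $ua_1b_1v$ and $ua_2b_2v$, with $a_1\neq a_2$ and $b_1\ne b_2$. Then $B^-$ needs $a_1b_2$ to leave $a_1$, and $B^+$ needs it to enter $b_2$.

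In (b), (d), (e) and (f), every $(u,v)$-path other than the arc $uv$ contains an in-forced arc and an out-forced arc. This is clear in (b). In the other three, the path enters $z$ by an in-forced arc and later enters $H_u-u$ by an out-forced arc. So both branchings contain $uv$.

In (c) and (g), the arc from $H$ to $v$ in $B^+$ is not in-forced. Hence $H$ has an arc $ab$, with $av\in B^+$ and $ab\in B^-$. Now $B^+$ contains every arc leaving $u$, and none remains for $B^-$.
\end{proof}

For the converse we assume, throughout Sections \ref{sec:paths} and \ref{sec:complete}, that the degree hypothesis of Theorem \ref{thm:main} holds and that {\bf none of (i)--(iii) holds}. These assumptions are symmetric.

\section{Admissible pairs of paths}\label{sec:paths}

\begin{lem}\label{lem:bundle}
Let $E$ be a set of in-forced arcs with a common head $y$ and with all tails in one part $H$. Then $u$ reaches $y$ in $Q-E$.
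\end{lem}

\begin{proof}
Suppose not, and first let $|H|\ge2$. By Lemma \ref{lem:forced}, $y\notin H$ and the tails of $E$ have out-degree one. None of them is $v$, so by the degree hypothesis none is $u$. Hence $u\notin H$, as otherwise $uy$ would be an arc of $Q-E$. A shortest path from $u$ to $H$ avoids $E$ and can be made to end in any vertex of $H$. So $E$ contains all arcs from $H$ to $y$. It follows that all vertices of $H$ have out-degree one, that $v\notin H$, and that $y$ has no twin.

If $H=\{x\}$, then $E=\{xy\}$, this arc is also out-forced, and $x$ does not reach $v$ in $Q-E$. If $y$ had a twin, the symmetric form of the previous paragraph would put all arcs from $x$ to $H(y)$ in $E$. So again $y$ has no twin.

In both cases $E$ consists of all arcs corresponding to a thin arc $e$ of $S$. Let $V_1$ be the set of vertices that $u_S$ does not reach in $S-e$, and let $V_3$ be the set of those that do not reach $v_S$ in $S-e$. Paths of $S-e$ lift to $Q-E$, so $V_1$ contains the head of $e$ and $V_3$ contains its tail. Thus $e$ is the only entry of $V_1$ and the only exit of $V_3$. If $v_S\in V_1$, then (iii) holds. Otherwise $u_S$ and $v_S$ lie in $V_2=V(S)-(V_1\cup V_3)$. A vertex of $V_1\cap V_3$ could not be adjacent to $u_S$. So $V_1,V_2,V_3$ is a layering and (ii) holds. Either conclusion is a contradiction.
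\end{proof}

\begin{lem}\label{lem:adm}
$Q$ has an admissible pair.
\end{lem}

\begin{proof}
Suppose not; then $u\ne v$. By Lemma \ref{lem:bundle}, no arc is both in-forced and out-forced. In particular no single arc separates $u$ from $v$, so $u\notin M$ and $v\notin N$. By Lemmas \ref{lem:M} and \ref{lem:bundle}, deleting all exits of $M$ leaves a path from $u$ to their common head, and hence to $v$. The same holds for the entries of $N$.

Redirect the exits of $M$ (if there are any) to a new vertex, and add one arc from it to their common head. Treat the entries of $N$ symmetrically. Still no single arc separates $u$ from $v$. So Menger's theorem gives two arc-disjoint $(u,v)$-paths of $Q$, of which at most one meets $M$ and at most one meets $N$. They are not admissible in either order, so one of them avoids $M\cup N$.

Choose arc-disjoint $(u,v)$-paths $P,P'$ of minimum total length such that $P$ avoids $M\cup N$. Since there is no admissible pair,
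\begin{equation}\label{eq:both}
\text{every $(u,v)$-walk that is arc-disjoint from $P$ meets both $M$ and $N$.}
\end{equation}
By Lemma \ref{lem:M}, $P'$ contains exactly one exit $ay$ of $M$ and exactly one entry $zb$ of $N$, and these two arcs are distinct. So $P'$ avoids $M$ after $a$ and avoids $N$ before $b$.

\begin{claim}\label{cl:ends}
We have $a\notin H(u)$ and $b\notin H(v)$, and $P'$ begins with $uay$ and ends with $zbv$.
\end{claim}

\begin{cproof}
Suppose that $a\in H(u)$. By Lemma \ref{lem:forced}, $y$ is the only out-neighbour of $H(u)$ outside $H(u)$. So $P'[u,a]$ lies inside $H(u)$, where no arc is forced, and therefore $P'[u,y]$ avoids $N$. The path $uP'[y,v]$ avoids $M$, so $uy$ lies on $P$ by (\ref{eq:both}). Now $uP'[y,v]$ and $P'[u,y]P[y,v]$ yield an admissible pair, a contradiction.

Thus $a$ is adjacent to $u$. All exits of $M$ have head $y\ne u$, so $u\to a$. By minimality $P'$ begins with $uay$. The rest is symmetric.
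\end{cproof}

\begin{claim}
$a\ne b$.
\end{claim}

\begin{cproof}
Otherwise $P'=uav$, the arc $ua$ is out-forced, and $av$ is the only exit of some $T\subseteq M$. As $a\to v$ and $a\not\to u$, we have $H(u)\neq H(v)$. Suppose that $a$ has an out-neighbour $w\ne v$. Then $w\in T$, and $w$ reaches $a$ inside $T$. The vertex $w$ is adjacent to $u$ or $v$ and dominates neither, so $u\to w$ or $v\to w$. Using $P$ in the second case, we get a $(u,a)$-walk avoiding $ua$, which is impossible.

So $d^+(a)=1$, and symmetrically $d^-(a)=1$. Hence $V-\{u,v\}=H(a)$. An arc $hh'$ inside $H(a)$ would make $(uhv,uh'v)$ admissible. So $H(a)$ has no arcs and lies in $M$. Then $P=uv$, and $v\to u$ because $Q$ is strong. This is digraph (b), a contradiction.
\end{cproof}

Thus $P'=uaRbv$, where $R$ is a $(y,z)$-path avoiding $M\cup N$, and $a\notin N$, $b\notin M$. The vertex $y$ has no twin, since otherwise Lemma \ref{lem:forced} would give $d^-(y)=1$ and so $y\in N$. Symmetrically, $z$ has no twin.

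\begin{claim}\label{cl:parts}
No part meets both $P$ and $R$.
\end{claim}

\begin{cproof}
Suppose first that $P$ and $R$ share a vertex $w$. Then $P[u,w]R[w,z]bv$ and $uaR[y,w]P[w,v]$ yield an admissible pair. So $P$ and $R$ are vertex-disjoint. If $w\in P$ has a twin on $R$, then $R$ enters $H(w)$ from some vertex $r$ and later leaves it to some vertex $r'$. Replace $R[r,r']$ by $rwr'$ and argue as before.
\end{cproof}

By (\ref{eq:both}) we have $u\not\to y$ and $z\not\to v$. Hence $y\to u$ and $v\to z$, and $u,v$ lie in different parts because $y\not\to v$ (the path $uayv$ would violate (\ref{eq:both})). Consequently neither $P$ nor $R$ contains two twins, since it could then be shortened. So the vertices of $P$ and $R$ lie in pairwise different parts.

\medskip\noindent{\bf Case 1: $b\in H(u)$ or $a\in H(v)$.}
By symmetry let $b\in H(u)$. By Lemma \ref{lem:forced}, $z$ is the only in-neighbour of $H(u)$ outside $H(u)$. Hence $y=z$. Moreover, $H(u)$ dominates $v$ and the set $W=V-H(u)-\{z,v\}$, and $P=uv$ by minimality. For each twin $u'$ of $u$, applying (\ref{eq:both}) to $uazu'v$ shows that $zu'$ is an entry of $N$. So $d^-(u')=1$.

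The set $W$ avoids $N$, because $u\to W$ and all entries of $N$ have tail $z$. By (\ref{eq:both}), no vertex of $W$ dominates $v$. Let $K$ be the set of in-neighbours of $z$ in $W$. For $w\in K$, applying (\ref{eq:both}) to $uwzbv$ shows that $wz$ is an exit of $M$. Hence $K\subseteq H(a)$, and a vertex of $K$ that has a twin has out-degree one.

If $v$ has twins, then they lie in $K$, so $z$ is the only out-neighbour of $H(v)$ outside $H(v)$. A vertex of $W-H(v)$ would then dominate $v$. Thus $W=H(v)-v$, and $Q$ is as in (d). If $v$ has no twin, then $v\to W$, $z\to W-K$ and $K=H(a)$. If also $|K|\geq2$, then $K$ contains no arcs and $W-K\to K$. So $Q$ is as in (e) or (f), with $H=W-K$. Each outcome is a contradiction.

\medskip\noindent{\bf Case 2: $b\notin H(u)$ and $a\notin H(v)$.}
If $a$ has a twin, then every exit of $H(a)$ has head $y$. If such a twin lay on $P$ or $P'$, the remainder of that path would avoid $y$ and so stay in $H(a)$, although $v\notin H(a)$. Hence each twin $a'$ of $a$ is on neither path. Applying (\ref{eq:both}) to $ua'P'[y,v]$ shows that $a'y$ is an exit of $M$, so $d^+(a')=1$. Thus $a_Sy_S$ is thin. The symmetric statements hold for $b$ and $z_Sb_S$. In particular, all vertices of $P\cup P'$ lie in different parts.

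Let $D$ arise from $Q$ by deleting the twins of $a$ and of $b$. In $D$, the only exit of $M$ is $ay$ and the only entry of $N$ is $zb$. Suppose that $D$ has a $(u,b)$-path $R_1$ and an $(a,v)$-path $R_2$ which are arc-disjoint. Then $R_1$ uses $zb$ and $R_2$ uses $ay$. So $R_1$ avoids $M$ and $R_2$ avoids $N$, and the walks $R_1v$ and $uR_2$ yield an admissible pair. This is impossible, so Lemma \ref{lem:layers} applies to $P$ and $P'[a,b]$ in $D$. Let $V_1,\dots,V_k$ be the resulting layering.

The arcs $ua$ and $bv$ are not backward, so $a\in V_k$, $u\in V_{k-1}$, $v\in V_2$ and $b\in V_1$. In particular $k$ is odd. Neither $yu$ nor $vz$ is backward, so $ay$ and $zb$ are backward. Let $xx'$ be any other backward arc, from $V_{i+2}$ to $V_i$ say, and let $w\in V_{i+1}$ be a vertex of the other path. Then $x'\to w\to x$. A twin $t$ of $x$ or of $x'$ lies in $D$ and on neither path. It gives a path $wtx'$ or $xtw$ that descends a layer without using a backward arc. So $x$ and $x'$ have no twins.

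Finally, choose one vertex from each part, including all vertices of $P\cup P'$. They induce a copy of $S$ in $D$, and the layering restricted to this copy shows that (ii) holds, a contradiction.
\end{proof}

\section{From admissible pairs to good pairs}\label{sec:complete}

Suppose, for a contradiction, that $Q$ has no good $(u,v)$-pair. By Lemma \ref{lem:adm} we can choose an admissible pair $(P_1,P_2)$ of minimum total length. Call an arc {\bf free} if it lies on neither path. Arcs into $u$ and arcs out of $v$ are free, and by minimality
\begin{equation}\label{eq:min}
\text{no free arc goes from $u$ to a vertex of $P_1$, or from a vertex of $P_2$ to $v$.}
\end{equation}

\subsection{The matching problem}

Let $C=V(P_1)\cap V(P_2)$, and let $Z$ be the set of vertices that are on neither path and have no neighbour in $C$. Then $Z\subseteq H(u)\cap H(v)$, and $Z=\emptyset$ unless $C\subseteq H(u)$. A good pair of $Q-Z$ would extend to $Q$. Define the disjoint sets
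\begin{align*}
X&=\{w\notin V(P_2)\cup Z:\text{ no free arc goes from $w$ to $C$}\},\\
Y&=\{w\notin V(P_1)\cup Z:\text{ no free arc goes from $C$ to $w$}\}.
\end{align*}
Colour red the path $P_1$, the free arcs inside $Y$, and one free arc from $C$ to each vertex outside $V(P_1)\cup Y\cup Z$. Colour blue the path $P_2$, the free arcs inside $X$, and one free arc to $C$ from each vertex outside $V(P_2)\cup X\cup Z$. No arc receives both colours.

A {\bf sink} is a terminal strong component of the digraph on $X$ formed by the free arcs. A {\bf source} is an initial strong component of the corresponding digraph on $Y$. The {\bf options} of a sink are its free exits in $Q-Z$, and those of a source are its free entries in $Q-Z$. All options are uncoloured. If we could choose distinct options for all sinks and sources, then colouring them blue for sinks and red for sources would give a good pair of $Q-Z$.

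The only shared options are the free arcs from a sink to a source. Regard them as the edges of a multigraph $\Gamma$ whose nodes are the sinks and sources. Suppose that a component of $\Gamma$ has a spanning tree, and a node with an option outside that tree. Give the node this option, root the tree there, and give every other node the edge to its parent. This satisfies the whole component. Hence some component $\Gamma_0$ is a tree whose nodes have no options other than its edges. Call these edges {\bf links}. Let $X_0$ be the union of the sinks of $\Gamma_0$, and $Y_0$ the union of its sources.

\begin{claim}\label{cl:roots}
$X_0\cap H(u)=\emptyset$ and $Y_0\cap H(v)=\emptyset$.
\end{claim}

\begin{cproof}
Suppose that a sink $T\subseteq X_0$ meets $H=H(u)$. No vertex of $X$ dominates $u$, and $T$ is strong, so $T\subseteq H$. Let $x\in T$, and let $c\notin H$ be dominated by $H$. The arc $xc$ lies on $P_1$ or is a link. By (\ref{eq:min}) in the first case, and since $c\in Y$ in the second, $uc$ is the first arc of $P_2$. Thus every exit of $H$ has head $c$. If $xc$ were a link, then $P_1$ would avoid $c$ and stay in $H$. Then $v\in H$, and the free arc $vc$ would contradict $c\in Y$. So $xc$ lies on $P_1$. It follows that $T=\{x\}$, $c\in C$ and $Z=\emptyset$.

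As $x\notin M$, it has a second out-neighbour $y$. Then $y\in H$ and $xy$ is a link. Let $m\notin H$ dominate $H$. Then $m\notin X$. Also $m$ is not in the source containing $y$, because that source would then contain $c$. So $my$ is not free, and therefore lies on $P_2$. Since $P_2$ cannot leave $H$ twice, $P_2[y,v]$ lies inside $H$.

The walk $P_1[u,x]P_2[y,v]$ lies inside $H$, while the walk $P_2[u,m]v$ has no arc inside $H$ and avoids $N$. The first walk avoids $M$, because each of its vertices also reaches $v$ via $P_2[c,m]$, using no arc inside $H$. The two walks yield a shorter admissible pair, a contradiction. The second assertion is symmetric.
\end{cproof}

Thus $u\to X_0$ and $Y_0\to v$. There are no arcs from $X_0$ to $H(u)$ or from $H(v)$ to $Y_0$; in particular there are none from $X_0$ to $Z$ or from $Z$ to $Y_0$. By (\ref{eq:min}), the only vertex of $P_1$ that can lie in $X_0$ is its second vertex. If it does, call it $a$ and call its successor $a'$. Symmetrically, if $P_2$ meets $Y_0$, write its last three vertices as $b',b,v$, where $b\in Y_0$. Symbols that are undefined are to be ignored. We have shown that
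\begin{equation}\label{eq:exits}
\begin{gathered}
\text{every exit of a sink in $X_0$ is a link or $aa'$, and}\\
\text{every entry of a source in $Y_0$ is a link or $b'b$.}
\end{gathered}
\end{equation}
Since $Q$ is strong, $a\notin M$ and $b\notin N$, every node of $\Gamma_0$ is incident with a link.

Note also that $a',b'\notin X\cup Y$. Indeed, $a'\notin H(u)$ because $a\not\to u$. So by (\ref{eq:min}), either $a'$ lies on $P_2$ or $a'\to u$. The argument for $b'$ is symmetric.

\begin{claim}\label{cl:inner}
The ends of every link lie in different parts.
\end{claim}

\begin{cproof}
Let $xy$ be a link inside a part $H$. Then $u\to H\to v$, so (\ref{eq:exits}) gives $xy=ab$, $a'=v$ and $b'=u$. Suppose that a vertex $w\ne u$ outside $H$ dominates $H$. As $w\to b$, either $w\in X_0$ or $w$ is in the source of $b$. In the first case $w$ is in the sink of $a$, since $w\to a$, and $wb$ is a link parallel to $ab$. In the second case the source of $b$ contains a vertex $w'\notin H$ dominated by $H$, and $aw'$ is a link parallel to $ab$. Both are impossible in a tree.

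So $u$ is the only in-neighbour of $H$ outside $H$, and symmetrically $v$ is the only out-neighbour. By (\ref{eq:min}), $u\not\to v$, and hence $Q=C_3[u,H,v]$. Since $Q$ is not as in (c), $H$ has an arc $cd\ne ab$. Colour $cd$, $av$ and all arcs from $u$ to $H-d$ red. Colour $ab$, $ud$ and all arcs from $H-a$ to $v$ blue. This gives a good pair, a contradiction.
\end{cproof}

Let $xy$ be a link and let $w\notin X_0\cup Y_0\cup\{a',b'\}$. By (\ref{eq:exits}), $x\not\to w$ and $w\not\to y$. By Claim \ref{cl:inner}, $w$ is then a twin of neither $x$ nor $y$. Hence
\begin{equation}\label{eq:dom}
y\to w\to x\quad\text{for every link $xy$ and every $w\notin X_0\cup Y_0\cup\{a',b'\}$.}
\end{equation}
In particular every vertex of $X-X_0$ has a free arc to $X_0$, and every vertex of $Y-Y_0$ has a free arc from $Y_0$. So $\Gamma=\Gamma_0$.

\subsection{Reduction to a single link}

The next claim is the exchange step.

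\begin{claim}\label{cl:swap}
No free arc goes from $Y_0$ to $a'$, or from $b'$ to $X_0$.
\end{claim}

\begin{cproof}
Let $ma'$ be free, with $m\in Y_0$. We may assume that in our colouring $X_0$ receives its red arcs from $u$, and $Y_0$ sends its blue arcs to $v$. Recolour $aa'$ blue and colour $ma'$ red. Root $\Gamma_0$ at the sink of $a$, and give every other node the link to its parent, blue for sinks and red for sources. If $a'=v$, then $m$ has lost its blue arc; in that case colour $mu$ blue if $m\notin H(u)$, and colour $ma$ blue if $m\in H(u)$.

Along red arcs, $u$ now reaches $X_0$, then $Y$, then $a'$ and the rest of $P_1$, and so all of $Q-Z$. Along blue arcs, every vertex outside $X\cup Z$ still reaches $v$. Every sink has a blue arc to such a vertex, since $a'\notin X$. So $Q-Z$ has a good pair, a contradiction. The second assertion is symmetric.
\end{cproof}

\begin{claim}\label{cl:single}
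Both $a$ and $b$ are defined, and $ab$ is the only link.
\end{claim}

\begin{cproof}
Suppose that neither is defined. If there are at least two sinks, then by (\ref{eq:exits}) no arc joins two of them, so $X_0$ lies in one part. By Claim \ref{cl:inner}, $X_0$ then dominates the head of every link. Since $\Gamma_0$ is a tree, the links have a common head and each sink has just one link. These conclusions are trivial if there is only one link, so by symmetry we may assume that they hold. Now the links are in-forced and are the only entries of $Y_0$, contrary to Lemma \ref{lem:bundle}.

So we may assume that $a$ is defined. Let $T$ be its sink, and suppose that a link leaving $T$ has a head $y$ that is not on $P_2$. By (\ref{eq:exits}) and Claim \ref{cl:swap}, $y$ and $a'$ are non-adjacent, so they lie in one part $H$. By Claim \ref{cl:roots}, $v\notin H$. Let $w\notin H$ dominate $H$. Since $w\to y$, we have $w\in X_0\cup Y_0$. Since $w\to a'$, Claim \ref{cl:swap} excludes $w\in Y_0$, and (\ref{eq:exits}) gives $w=a$. Thus every entry of $H$ has tail $a$. Hence $H$ avoids $u$, $P_2$ and $X_0$.

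By (\ref{eq:exits}), $ah$ is a link for each $h\in H-a'$. These vertices $h$ lie in different sources, as $\Gamma_0$ is a tree. So by (\ref{eq:exits}) and Claim \ref{cl:swap}, $H$ contains no arcs, and all arcs from $a$ to $H$ are out-forced. In particular $\{y\}$ is a source. By (\ref{eq:exits}) it has no neighbour in $Y_0$, so $Y_0\subseteq H$. Therefore all exits of $T$ go from $a$ to $H$, contrary to the symmetric form of Lemma \ref{lem:bundle}.

Thus $b$ is defined and all links at $T$ end in $b$. Symmetrically, all links at the source of $b$ start in $a$. As $\Gamma_0$ is connected, $ab$ is the only link.
\end{cproof}

\subsection{Proof of Theorem \ref{thm:main}}

In view of Lemma \ref{lem:nec}, it remains to derive a contradiction from the situation reached above. The sets $X_0$ and $Y_0$ are now strong. The exits of $X_0$ are $ab$ and $aa'$, and the entries of $Y_0$ are $ab$ and $b'b$.

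It is enough to find a good pair in a subdigraph containing $u,v,a,a',b,b'$, because the other vertices can be added one at a time. Those of $X_0$ are dominated by $u$ and are added in order of their distance to $a$ inside $X_0$. Those of $Y_0$ are added symmetrically, and the rest are added by (\ref{eq:dom}).

A twin of $a$ is dominated by $u$ and dominates $b$, so it can only be $b'$. Symmetrically, only $a'$ can be a twin of $b$. If $a'\to b$, then $a'=b'$. If $b\to a'$, then $a'=v$ by Claim \ref{cl:swap}. Hence
\[
a'\in\{b',v\}\cup H(b)\qquad\text{and, symmetrically,}\qquad b'\in\{a',u\}\cup H(a).
\]
This leaves three cases.

\medskip\noindent{\bf Case 1: $a'=b'$.}
Colour $P_2[u,a']$, $P_1[a',v]$, $ab$ and $bu$ blue. Colour red the path $uaa'bv$ and the arcs from $b$ to the remaining vertices of $P_2[u,a']$ and $P_1[a',v]$. All these arcs exist by (\ref{eq:dom}), and they give a good pair.

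\medskip\noindent{\bf Case 2: $a'\neq b'$, and $a'\in H(b)$ or $b'\in H(a)$.}
By symmetry let $a'\in H(b)$. Then $b'\ne u$, since otherwise $ua'$ would be a free arc, contrary to (\ref{eq:min}). So $H(a)=\{a,b'\}$ and $H(b)=\{b,a'\}$. A vertex of $X_0$ dominating $a$ would also dominate $b'$. Hence $X_0=\{a\}$, and symmetrically $Y_0=\{b\}$.

Let $W=V-H(a)-H(b)$. By (\ref{eq:dom}) and (\ref{eq:exits}), $H(b)\to W\to H(a)$, with no arcs in the opposite directions. By (\ref{eq:exits}) and Claim \ref{cl:swap}, neither $H(a)$ nor $H(b)$ contains an arc. If $W$ has a vertex $w\ne u,v$, then the paths
\[
u\,a\,b\,w\,b'\,a'\,v\ \text{ (red)}\qquad\text{and}\qquad w\,a\,a'\,u\,b'\,b\,v\ \text{ (blue)}
\]
give a good pair. If $H(b)\to H(a)$, the same paths work with $w$ left out. Otherwise $Q$ is as in (a), since $u\not\to v$ by (\ref{eq:min}).

\medskip\noindent{\bf Case 3: $a'=v$ and $b'=u$.}
Now $a$ and $b$ have no twins. As $a\to v$ and $a\not\to u$, we have $H(u)\ne H(v)$. By (\ref{eq:min}), $u\not\to v$, and so $v\to u$.

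Suppose that $|V|\ge5$. Then some $w\notin\{u,v,a,b\}$ satisfies $b\to w\to a$. Indeed, we can take an in-neighbour of $a$ in $X_0$ or an out-neighbour of $b$ in $Y_0$, and if neither exists we use (\ref{eq:dom}). The paths $uabv$ and $ubwav$ are arc-disjoint, and some arc $e$ joins $w$ to $u$ or $v$. Give $uabv$ and $e$ one colour, red if $e$ enters $w$ and blue otherwise. Give $ubwav$ the other colour. This yields a good pair.

So $V=\{u,v,a,b\}$. Besides the arcs of $C_3[u,ab,v]$, only $ba$, $va$ and $bu$ can be present. If $ba$ is present, then $uabv$ and $ubav$ form a good pair. If both $va$ and $bu$ are present, then $ubva$ and $buav$ do. Otherwise $Q$ or $\overleftarrow Q$ is as in (c) or (g).

\medskip
Every case contradicts our assumptions, and Theorem \ref{thm:main} is proved.\qed

\section{Remarks}\label{sec:remarks}

Each of the following digraphs satisfies the hypotheses of \cite[Theorem 3.2]{BW} and none of its conditions (i)--(iii), yet has no good $(u,v)$-pair by Lemma \ref{lem:nec}. So neither correction can be omitted.

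\begin{example}
Let $Q$ be $RT_4[w,z,H_u,v]$ together with the arc $zw$, where $H_u$ consists of two non-adjacent vertices $u,u'$. Take $H_u$ as the only part with more than one vertex. This digraph belongs to family (e) of Table \ref{tab}. It has five vertices, a non-adjacent pair, and a 2-cycle avoiding $u$ and $v$. No digraph in the table of \cite{BW} has all three properties. Type A is impossible, because $S$ has only four vertices and $v$ dominates both $w$ and $z$. The only $(u_S,v_S)$-path in $S$ is the arc $u_Sv_S$, and it is not thin.
\end{example}

\begin{example}
Start with the transitive tournament whose vertices, in order, are
\[
w_1,\ w_2,\ w_3,\ r,\ w_4,\ w_5,\ w_6,\ w_7,
\]
and reverse the five arcs $w_iw_{i+2}$. Let $Q=S$ be the result, with $u=w_6$ and $v=w_2$. Putting $w_i$ in $V_i$ and $r$ in $V_3$ gives a layering, so (ii) holds. The paths $w_6w_4w_2$ and $w_6w_7w_5w_3w_1w_2$ exclude type B. Since $Q$ is a tournament on eight vertices with $v\to u$, it is not in the table.

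Here $M=\{w_7\}$ and $N=\{w_1\}$, so any layering of type A has $V_1=\{w_1\}$ and $V_k=\{w_7\}$. Consider a set that contains $u$ and $w_7$, avoids $v$ and $w_1$, and has two exits. Both exits lie on the two paths above. As $w_3\to r\to w_4\to w_5$, the set is a final segment of the order. This forces $k=7$, $w_i\in V_i$ and $r\in V_3\cup V_4$. If $r\in V_3$, the backward arc $w_3w_1$ does not start in the terminal component of $V_3$. If $r\in V_4$, the backward arc $w_6w_4$ does not end in the initial component of $V_4$. So the triple is not of type A in the sense of \cite{BW}.
\end{example}

The same requirement on components appears in the structural form of Theorem \ref{thm:semi} quoted as \cite[Theorem 2.8]{BW}, and the second example shows that it must be dropped there too. Taking every $H_i$ to be a single vertex in Theorem \ref{thm:main} gives the corrected form for strong semicomplete digraphs, so that case needs no separate proof.

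\end{document}
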